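\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bdry}{\partial}
\newcommand{\tr}{\rightarrowtail}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Gluing tight contact structures without bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Honda's Gluing/Classification Theorem for tight contact
structures. Earlier proofs rest on the bifurcation theory of characteristic
foliations. We replace it by an induction on the number of points in which an arc
meets a dividing set. The manifold need not be irreducible, and the cutting surface
need not be incompressible.
\end{abstract}
\maketitle

\section{Introduction}

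Our aim is a simpler proof of the Gluing/Classification Theorem of Honda \cite{H2}.
Cut a contact 3-manifold open along a convex surface. Moving a bypass from one side of
the cut to the other is called a {\it state transition}. The theorem says that the
contact structure is tight exactly when no sequence of state transitions leads to an
overtwisted cut-open manifold, and that state transitions account for all isotopies
between tight structures.

The known proofs have two parts. Colin's isotopy discretization \cite{Co} reduces the
problem to comparing two disjoint parallel convex surfaces. One must then show that the
region between them is a stack of bypasses, and this is the hard part. Giroux's theory
\cite{Gi2,Gi3} puts the family of characteristic foliations in a normal form, in which
convexity fails only at finitely many retrogradient saddle connections. Each of these
must then be identified with a bypass. The identification is asserted in \cite{H2} and
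proved in \cite{S1} and \cite[Proposition 10.1]{BCHH}; see also \cite{S2}.

We observe that only {\it tight} regions have to be decomposed, and that these can
simply be cut up. Join the two surfaces by Legendrian arcs, near which the contact
structure is invariant. Then enlarge the invariant part one rectangle at a time. A
convex rectangle either is standard or contains a bypass whose removal simplifies it.
In the end only balls are left. Thus we use only facts about one convex surface at a
time, together with Eliashberg's uniqueness theorem for the ball, which is also an input
to \cite{H2}. No lemma of \cite{H2} is assumed. We recall the tools in this section, and
prove the theorem in Section \ref{sec:gluing}.

\subsection{Convex surfaces}

Contact structures are positive and cooriented. A compact oriented surface $S$, closed
or with Legendrian boundary, is {\it convex} if some contact vector field is transverse
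to it. Every neighborhood of $S$ then contains a product $S\times\R$ with a
$t$-invariant contact form $\alpha=\beta+u\,dt$. The {\it dividing set} is
$\Gamma_S=\{u=0\}$; it is nonempty if $S$ is closed. The contact condition
$u\,d\beta+\beta\wedge du>0$ is linear in $\beta$ when $u$ is fixed.

A collar of $\bdry S$ is {\it standard} if it has local coordinates $(s,r)$ in which a
contact form restricts to $g(s)\,dr$, where $g$ has simple zeros, and $\bdry S$ consists
of rulings $\{r=\mathrm{const}\}$ and singular lines $\{g=0\}$. If $S$ is convex, the
endpoints of $\Gamma_S$ alternate with the singular points along a ruling edge, and
there are none on a singular edge. As in \cite{CGH} we allow corners at singular points.
They lie in the collar, which the first two statements below leave untouched.

\begin{thm}[\cite{Gi1,Gi3}; see {\cite[\S3]{H1}, \cite[\S1.2]{CGH}}]\label{convex}
Let $S$ be closed or have a standard collar.
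\begin{enumerate}
\item {\rm(Approximation)} A $C^\infty$-small isotopy, fixed on the collar, makes $S$
convex. Convexity persists under $C^\infty$-small changes of the contact structure away
from the collar.
\item {\rm(Flexibility)} Let $S$ be convex. Any foliation which is divided by $\Gamma_S$
and agrees with the characteristic foliation near $\bdry S$ is realized by an isotopy of
$S$ through convex surfaces. The isotopy is fixed near $\bdry S$ and stays in a
prescribed neighborhood of $S$.
\item {\rm(Giroux's criterion)} Let $S$ be connected and convex in a tight manifold. If
$S$ is a sphere, then $\Gamma_S$ is connected. Otherwise no component of $\Gamma_S$
bounds a disk.
\end{enumerate}
\end{thm}

As usual, flexibility lets us cut and glue along convex surfaces while keeping track
only of dividing sets. Tightness and isotopy classes do not depend on the choice of
foliation.

\begin{thm}[Eliashberg \cite{E}]\label{unique}
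Two tight contact structures on a ball which agree near the boundary are isotopic
relative to the boundary. A convex sphere with connected dividing set bounds a tight
ball, and this ball embeds in the standard tight $S^3$.
\end{thm}

\subsection{Legendrian realization}

An arc which is Legendrian near its ends is isotopic, relative to its ends, to a
$C^0$-close Legendrian arc \cite[\S3.3]{Ge}. We also need the Legendrian realization
principle of \cite{H1} in a localized form, which is quick to prove directly.

\begin{lemma}\label{lerp}
Let $\alpha=\beta+u\,dt$ be an invariant contact form on $S\times\R$ with dividing set
$\Gamma$. Let $a\subset\Int S$ be an arc transverse to $\Gamma$, with endpoints on
$\Gamma$, and Legendrian near its endpoints. There is a path of invariant contact forms
with dividing set $\Gamma$ from $\alpha$ to a form for which $a$ is Legendrian. It can be
taken constant outside a given neighborhood of $a$, and near a given compact subset of
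$\Gamma\setminus\Int a$.
\end{lemma}

\begin{proof}
We may move $a$ by small isotopies preserving $\Gamma$, since this amounts to pulling
back $\alpha$. Near a point of $\Gamma$ there are coordinates in which $\alpha$ is
proportional to $dy+x\,dt$. Arrange that $a$ lies in $\{y=0\}$ near each point of
$a\cap\Gamma$. Then $\beta/u$ restricts to a smooth, compactly supported form on
$\Int a$. Near one endpoint replace $a$ by a graph $y=\eta(x)$, with $\eta$ supported
close to but away from $x=0$. This changes $\int_a\beta/u$ by
$\pm\int\eta(x)x^{-2}dx$, which takes every real value for arbitrarily $C^0$-small
$\eta$. So we may assume that $\beta/u=df$ along $a$, with $f=0$ near the endpoints.
Extend $f$ to $S$ with small support, and take the path $\beta+u\,d(t-sf)$,
$s\in[0,1]$.
\end{proof}

\subsection{Bypasses}

An arc $\delta$ on a convex surface $S$ is {\it admissible} if it meets $\Gamma_S$
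transversely in three points, two of which are its endpoints. A {\it bypass} along
$\delta$ is a convex half-disk with Legendrian boundary and one dividing arc, which meets
$S$ transversely along $\delta$ and has twisting number zero along its other edge.
Choose a neighborhood $U=[-2,2]\times[-1,1]$ of $\delta=[-1,1]\times\{0\}$ in which
$\Gamma_S=\{-1,0,1\}\times[-1,1]$. From left to right, call the upper ends of these
segments $1,2,3$ and the lower ends $1',2',3'$. The {\it bypass move} is the replacement
\begin{equation}\label{move}
11',\ 22',\ 33'\quad\longmapsto\quad 12,\ 1'3,\ 2'3'
\end{equation}
or its mirror image, according to the side of $S$ on which the bypass lies. See
Figure \ref{fig}. The move is symmetric under a half turn of $U$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw (-2,-1) rectangle (2,1);
\foreach \x/\l in {-1/1,0/2,1/3}
 {\draw[very thick] (\x,-1) node[below]{$\l'$} -- (\x,1) node[above]{$\l$};}
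\draw[dashed] (-1,0)--(2,0); \node at (1.5,.2){$a$};
\node[left] at (-1,-.6){$\sigma$}; \fill (-1,0) circle (2pt) node[left]{$q$};
\draw[->] (2.5,0)--(3.5,0);
\begin{scope}[xshift=6cm]
\draw (-2,-1) rectangle (2,1);
\draw[very thick,rounded corners] (-1,-1)--(-1,.35)--(1,.35)--(1,1);
\draw[very thick,rounded corners] (-1,1)--(-1,.65)--(0,.65)--(0,1);
\draw[very thick,rounded corners] (0,-1)--(0,-.5)--(1,-.5)--(1,-1);
\draw[dashed] (-1,0)--(2,0); \node at (1.5,.2){$a$};
\node[left] at (-1,-.6){$\sigma$}; \fill (-1,0) circle (2pt) node[left]{$q$};
\end{scope}
\end{tikzpicture}
\caption{The bypass move, drawn as it is used in Lemma \ref{wall}.}\label{fig}
\end{figure}

\begin{thm}[{\cite[\S3]{H1}; see \cite[\S1.3]{CGH}, \cite{Oz}, \cite[\S2.3]{LV}}]
\label{bypass}\leavevmode
\begin{enumerate}
\item Pushing a nearby parallel copy of $S$ across a small neighborhood of a bypass gives
a convex surface whose dividing set is obtained by the bypass move. The region between
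the two surfaces is a product, with invariant contact structure outside $U\times I$. Up
to isotopy it depends only on $\Gamma_S$, the side, and the isotopy class of $\delta$
among admissible arcs.
\item Let $R$ be a convex disk which meets $S$ transversely along a ruling edge and has at
least two dividing arcs. Suppose that one of them is boundary-parallel and encloses a
singular point $p$ of this edge. After an isotopy in a small neighborhood of $R$ which
fixes the edge, $R$ contains a bypass. It is attached along the subarc of the edge joining
the two singular points adjacent to $p$.
\end{enumerate}
\end{thm}

\subsection{Layers}\label{sec:layers}

Let $N$ be a compact oriented surface. Near each component of $\bdry N\times\R$ fix a form
\begin{equation}\label{collar}
\sin(2\pi kz)\,dx+\cos(2\pi kz)\,dt,\qquad (x,z)\in[0,\varepsilon)\times\R/\Z,\quad k\geq1.
\end{equation}
A {\it layer} is a contact structure $\zeta$ on $N\times\R$ which is given by
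\eqref{collar} near $\bdry N\times\R$ and is $t$-invariant for $|t|\gg0$. We write
$\Gamma^+$ and $\Gamma^-$ for the dividing sets at the top and at the bottom. A
{\it deformation} is a smooth path of layers, with these conditions holding uniformly.
We call $\zeta$ {\it straight over} a closed set $K\subset N$ if it is $t$-invariant near
$K\times\R$. In that case $\Gamma^+=\Gamma^-$ near $K$.

The ends of a layer are easy to change. Let $\alpha_s$, $s\in[0,1]$, be a path of
invariant contact forms which starts at the top form of $\zeta$ and is constant near
$K\supset\bdry N$. Let $\tau(t)$ increase slowly from $0$ to $1$, far out in the top end.
Replacing $\alpha_0$ there by $\alpha_{s\tau(t)}$ gives a deformation which changes the
top form to $\alpha_1$ and does nothing near $K\times\R$. In particular we may move
$\Gamma^+$ by any isotopy supported away from $K$. The same applies at the bottom.

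The region in Theorem \ref{bypass}(1), prolonged by invariant ends, is a
{\it bypass layer}. Suppose that a bypass is attached from below to a level
$N\times\{T\}$, $T\gg0$. After an isotopy, the surface on the far side of the bypass is
also a level. To {\it peel off} the bypass is to discard everything above this level and
put an invariant end in its place. Peeling preserves tightness. It also preserves
straightness over $K$ if the bypass is disjoint from $K\times\R$.

\subsection{Trivial bypasses}

A bypass is {\it trivial} if, in some disk containing $U$, the move does not change the
dividing set up to isotopy relative to the boundary of the disk. The first lemma shows
in particular that the layer of a trivial bypass in a tight manifold deforms to an
invariant layer.

\begin{lemma}\label{ball}
Let $\zeta$ be a tight layer which is straight over $N\setminus\Int F$, where
$F\subset\Int N$ is a union of disjoint disks. If $\Gamma^+\cap F$ and $\Gamma^-\cap F$ are
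isotopic relative to $\bdry F$, then $\zeta$ deforms to an invariant layer.
\end{lemma}

\begin{proof}
Move $\Gamma^+$ onto $\Gamma^-$, and rescale the top form so that it has the same
coefficient $u$ as the bottom form. The segment between these two forms consists of
contact forms, so we can make them equal. Now $\zeta$ agrees with the invariant extension
$\zeta^0$ of its bottom end outside a compact subset of $\Int F\times\R$. The structure
$\zeta^0$ is tight, because every compact set translates into the bottom end of $\zeta$.
Apply Theorem \ref{unique} to the components of $F\times[-T,T]$.
\end{proof}

The second lemma is needed only for the combinatorial form of the theorem on handlebodies.

\begin{lemma}\label{sphere}
Suppose that a bypass layer over $S^2$ has connected dividing set at both ends. Then capping
it off with two tight balls gives a tight $S^3$.
\end{lemma}

\begin{proof}
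If $\Gamma$ is connected, then outside $U$ it joins the six endpoints either by
$12,1'3,2'3'$ or by the mirror image of this pattern. The move \eqref{move} gives three
circles in the first case and one in the second. So, for a given side of attachment, there
is only one layer as in the statement, and it suffices to find it in the standard $S^3$.
On a convex sphere there, realize a Legendrian curve which meets the dividing set in four
points. Span it by a convex disk on the given side. This disk has two dividing arcs, so it
yields a bypass. By Giroux's criterion both ends of the resulting layer have connected
dividing set, and the complement of the layer consists of two tight balls.
\end{proof}

\section{Gluing theorem}\label{sec:gluing}

\subsection{Statements}

Let $M$ be a compact oriented 3-manifold, with a dividing set $\Gamma_{\bdry M}$ on its
boundary, which may be empty. Let $N\subset M$ be a properly embedded compact oriented
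surface, possibly disconnected, and let $M'$ be $M$ cut open along $N$. We assume that each
component of $\bdry N$ meets $\Gamma_{\bdry M}$, transversely. This is the condition that its
Legendrian realization has negative twisting number.

By flexibility we may fix a germ of contact structure along $\bdry M$, with dividing set
$\Gamma_{\bdry M}$, which is given by \eqref{collar} near $\bdry N$, with $N=\{t=0\}$ and
$\bdry M=\{x=0\}$. All contact structures on $M$ will have this germ, and all isotopies
will be the identity near $\bdry M$. Let $\mathcal T(M,\Gamma_{\bdry M})$ be the set of
isotopy classes of tight contact structures.

In each of the two cases below we define a set $\mathcal C$ of {\it configurations}, a subset of
{\it potentially allowable} ones, and {\it state transitions} $C\tr C'$. A configuration is
{\it allowable} if it, and every configuration reached from it by a sequence of state
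transitions, is potentially allowable. Let $\pi_0(\mathcal C_0)$ be the set of connected
components of the graph whose vertices are the allowable configurations and whose edges are
the state transitions.

\subsubsection{Handlebody case}

Let $M$ be a handlebody, and let $N=D_1\cup\dots\cup D_g$ be a union of compressing disks
which cut it into a ball $B$. A configuration is a choice, up to isotopy, of a dividing set
without closed curves on each $D_i$. It is potentially allowable if $\Gamma_{\bdry B}$ is
connected after edge-rounding. We write $C\tr C'$ if the following hold:
\begin{enumerate}
\item $C$ is potentially allowable.
\item $C'$ is obtained from $C$ by a nontrivial bypass move on one side of some $D_i$.
\item The same move, made on $\bdry B$ from the inside along the corresponding copy of $D_i$,
leaves $\Gamma_{\bdry B}$ connected.
\end{enumerate}

\begin{thm}[Gluing/Classification for handlebodies]\label{handlebody}
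Filling $B$ with its tight contact structure and gluing induces a bijection
$\pi_0(\mathcal C_0)\to\mathcal T(M,\Gamma_{\bdry M})$.
\end{thm}

\subsubsection{General case}

A configuration is a path component $[\xi]$ of the space of contact structures $\xi$ on $M$
for which $N$ is convex. Such a path amounts to an isotopy on $M'$ together with an isotopy
of $\Gamma_N$, performed on both copies of $N$. So configurations are the pairs
$(\Gamma_N,\xi|_{M'})$ of \cite{H2}, taken up to isotopy. A configuration is potentially
allowable if $\xi|_{M'}$ is tight.

Suppose that $N$ and a disjoint parallel copy of $N$ are convex and bound a product, on which
$\xi$ is given by \eqref{collar} near $\bdry M$. Adding invariant neighborhoods at both ends
gives an embedding $N\times\R\subset M$ on which $\xi$ is a layer. We call this a
{\it layer in $M$}. Each convex level determines a configuration: pull $\xi$ back by an isotopy
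which slides $N$ onto that level along the $t$-lines. (Near $\bdry N$ we damp the sliding to
zero. Since $\xi$ is invariant there, this only replaces the level by a graph with the same
dividing set.) In particular a layer in $M$ has a {\it top} and a {\it bottom configuration}.

We write $C\tr C'$ if $C$ is potentially allowable and $C'$ is the configuration on the far
side of a nontrivial bypass attached to $N$, on either side, for some $\xi\in C$. In terms of
$M'$, the bypass layer is removed at one copy of $N$ and glued back at the other.

\begin{thm}[Gluing/Classification]\label{main}
A configuration $[\xi]$ is allowable if and only if $\xi$ is tight on $M$. If $[\xi]$ is
allowable, the configurations reached from it by state transitions are exactly the $[\xi']$
with $\xi'$ isotopic to $\xi$. Hence $[\xi]\mapsto\xi$ induces a bijection
$\pi_0(\mathcal C_0)\to\mathcal T(M,\Gamma_{\bdry M})$.
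\end{thm}

In \cite{H2} this is stated for $M$ irreducible and $N$ incompressible. Since state transitions
preserve the isotopy class, the first assertion also shows that allowability may be tested on the
whole connected component of a configuration, ignoring the directions of the edges.

\subsection{Proofs of Theorems \ref{handlebody} and \ref{main}}

Both theorems will follow from the next statement.

\begin{prop}\label{peel}
Every tight layer can be turned into an invariant layer by finitely many deformations and
peelings.
\end{prop}

\noindent{\bf Idea of the proof:} We enlarge the set over which the layer is straight, first by
points and then by arcs, until its complement is a union of disks with one dividing arc each.
Points come for free. An arc may cost finitely many peelings. Lemma \ref{ball} takes care of the
disks.

\subsubsection{Straightening}

\begin{lemma}\label{straight}
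Let $\zeta=\ker\alpha$ be a layer, with $\alpha$ invariant for $|t|\gg0$ and near $K\times\R$,
where $K\supset\bdry N$ is closed. Let $Z\subset\Int N$ be a point, or an arc with endpoints in
$K$. If the pullback of $\alpha$ to $Z\times\R$ is $t$-invariant, then $\zeta$ deforms to a layer
which is straight over $K\cup Z$ and has the same bottom end.
\end{lemma}

\begin{proof}
The form $\mathcal L_{\bdry_t}\alpha$ annihilates the tangent spaces of $Z\times\R$, and it
vanishes near $K\times\R$ and for $|t|\gg0$. So there is a function $f$, vanishing on all three of
these sets, with $df=-\mathcal L_{\bdry_t}\alpha$ along $Z\times\R$. On these sets
$h=\alpha(\bdry_t)+f$ satisfies
$$h=\alpha(\bdry_t),\qquad dh=-\iota_{\bdry_t}d\alpha .$$
Hence the contact vector field $X$ with Hamiltonian $h$ equals $\bdry_t$ there.

Put $Y_s=\bdry_t+s\chi\,(X-\bdry_t)$, $s\in[0,1]$, where the cutoff $\chi$ equals $1$ near
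$Z\times\R$ and is supported where $dt(X)>0$. Then $dt(Y_s)>0$. Flowing up from the bottom end gives
diffeomorphisms $\Phi_s$ of $N\times\R$ which carry $\bdry_t$ to $Y_s$. They are the identity at the
bottom, near $K\times\R$ and on $Z\times\R$, and they commute with translations at the top. Since
$Y_1$ is a contact vector field near $(K\cup Z)\times\R$, the path $\Phi_s^*\zeta$ is the required
deformation.
\end{proof}

\subsubsection{Peeling along a rectangle}

Let $A\subset N$ be a compact subsurface containing a collar of $\bdry N$, and let $F$ be the
closure of its complement. Suppose that each component of $\bdry F$ meets $\Gamma^-$, transversely.
We call the components of $\bdry F\setminus\Gamma^-$ {\it intervals}.

\begin{lemma}\label{wall}
Let $\zeta$ be a tight layer which is straight over $A$, and let $b\subset F\setminus\Gamma^-$ be a
properly embedded arc joining two different intervals. After finitely many deformations and peelings,
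which do not change $\Gamma^-$, the layer is straight over $A\cup b'$, for some arc $b'$ properly
isotopic to $b$ in $F\setminus\Gamma^-$.
\end{lemma}

\begin{proof}
Orient $N$ so that a bypass attached from below acts by \eqref{move} and not by its mirror image. At
each endpoint of $b$, face into $F$ and follow $\bdry F$ to the left as far as the first point of
$\Gamma^-$. The two points reached are different, because the two intervals are. Let $\sigma,\sigma'$
be short arcs of $\Gamma^-$ which lead from these points into $F$, ending at $q,q'$. Slide the ends of
$b$ to $q$ and $q'$. We obtain an arc $a\subset\Int F$, transverse to $\Gamma^\pm$, whose interior is
disjoint from $\Gamma^-$, and such that
\begin{itemize}
\item[$(*)$] $\Gamma^+=\Gamma^-$ near $\sigma\cup\sigma'$, and a path entering $F$ along $\sigma$ or
$\sigma'$ turns right onto $a$.
\end{itemize}
Keeping $(*)$ and straightness over $A$, we induct on the number $n$ of points of $\Gamma^+$ in the
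interior of $a$.

By $(*)$, an isotopy of $N$ preserving $A$ and $\Gamma^\pm$ shortens $\sigma$ and $\sigma'$ as much as
we like. Moving $a$ by it, we may assume that $\zeta$ is straight over $K=A\cup\sigma\cup\sigma'$, and
also that $a$ is Legendrian near $q$ and $q'$. Use Lemma \ref{lerp} to make $a$ Legendrian at the top
and at the bottom, without changing $\Gamma^\pm$ or the layer near $K\times\R$.

For large $T$ the rectangle $R=a\times[-T,T]$ now has a standard collar. Its vertical sides are singular
lines. Its top and bottom edges are rulings, whose singular points are the points of $a\cap\Gamma^+$ and
$a\cap\Gamma^-$. Make $R$ convex by a small isotopy supported away from $K\times\R$. (Whenever we move
$R$, we pull $\zeta$ back by the isotopy, so that $R$ stays vertical.) By tightness $\Gamma_R$ consists of
arcs. They have one endpoint on the bottom edge, $n+1$ on the top edge, and none on the sides. In
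particular $n$ is even.

\medskip\noindent{\bf Case 1: $n>0$.}
Some arc of $\Gamma_R$ has both ends on the top edge, and an outermost such arc is boundary-parallel.
Theorem \ref{bypass}(2) gives a bypass attached from below along a subarc $\delta\subset a$. Peel it off.
The layer remains straight over $A$, since $R$ is disjoint from $A\times\R$.

As $n\geq2$, the arc $\delta$ contains at most one of $q,q'$. If it contains one, say $q$, we may assume
after a half turn of $U$ that $q$ is the left end of $\delta$. By $(*)$, $\sigma$ then enters $U$ at $1'$.
In either case, position the new $\Gamma^+$ in $U$ as in Figure \ref{fig}. The arc $1'3$ runs straight up
past the left end of $\delta$ and then crosses to $3$ in the upper half of $U$. The arc $12$ lies in the
upper half, and $2'3'$ lies in the lower half. Then $(*)$ still holds, and $n$ has decreased by $2$.

\medskip\noindent{\bf Case 2: $n=0$.}
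Now $\Gamma_R$ is a single arc from the bottom to the top. By flexibility, after an isotopy supported away
from $K\times\R$, the foliation of $R$ consists of horizontal segments and the two singular sides. Choose a
form $\alpha$ for $\zeta$ which is invariant near $K\times\R$ and at the ends. It restricts to $g\,dt$ on
$a\times\R$, where $g$ vanishes only on the sides and is independent of $t$ near them. Multiply $\alpha$ by a
positive function, equal to $1$ near $K\times\R$ and invariant at the ends, to make $g$ independent of $t$
everywhere. Lemma \ref{straight} then makes the layer straight over $K\cup a$. Every neighborhood of
$\sigma\cup a\cup\sigma'$ contains an arc $b'$ as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{peel}]
Choose two points of $\Int N$ on each component of $\Gamma^-$. We make the layer straight over them one at a
time. Let $K$ consist of $\bdry N$ and the points already treated, and let $p$ be the next point. Since
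$\Gamma^+$ meets every component of $N$, an isotopy supported away from $K$ makes it pass through $p$. The
line $\{p\}\times\R$ is then Legendrian for $|t|\gg0$. Approximate the rest of it by a Legendrian arc, and
pull $\zeta$ back by the approximating isotopy. Now the whole line is Legendrian, so $\alpha$ pulls back to
zero on it and Lemma \ref{straight} applies.

Let $A$ be a small regular neighborhood of $\bdry N$ and the chosen points, and let $F$ be the closure of its
complement. Each component $P$ of $F\setminus\Gamma^-$ contains at least two intervals, and at least one on
each of its boundary circles. Lemma \ref{wall} allows us to add a neighborhood of an arc to $A$, that is, to
cut $P$ along any arc joining two different intervals. Such a cut preserves the total number of intervals, and
every boundary circle still contains one.

As long as $P$ is not a disk, it contains a nonseparating arc of this kind: join two boundary circles, or, if
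there is only one, go over a handle. Cutting along this arc raises $\chi(P)$. So we can make each $P$ a disk,
and then cut it further into disks with one interval each.

Every component of $F$ is now a disk which meets $\Gamma^-$ in one arc. In this disk $\Gamma^+$ has the same two
endpoints, and it has no closed curves by Giroux's criterion. Lemma \ref{ball} finishes the proof.
\end{proof}

\subsubsection{Isotopy discretization}

We first note that a deformation $\zeta_s$ of a layer in $M$ can be carried out in $M$. Gray's vector field for
$\zeta_s$ vanishes near $\bdry N\times\R$ and is invariant at the ends, so it is complete. Thus
$\zeta_s=\psi_s^*\zeta_0$ for an isotopy $\psi_s$ of $N\times\R$, and in particular tightness is preserved. For
large $T$, extend $\psi_s|_{N\times[-T,T]}$ to an isotopy of $M$ and pull $\xi$ back. The levels $\pm T$ remain
convex throughout, so the top and bottom configurations do not change.

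\begin{proof}[Proof of Theorem \ref{main}]
State transitions preserve the isotopy class of the contact structure on $M$. Hence $[\xi]$ is allowable if $\xi$
is tight, and only isotopic structures can be reached from it. Conversely, let $[\xi_0]$ be allowable, and let
$\mathcal R$ consist of $[\xi_0]$ and all configurations reached from it. Every member of $\mathcal R$ is
potentially allowable.

\medskip\noindent{\bf Claim.} {\it If one end configuration of a layer in $M$ belongs to $\mathcal R$, then so does
the other.}

\medskip
Reversing $t$ if necessary, suppose that the top configuration belongs to $\mathcal R$. The complement of any high
level is then tight, so the layer is tight. Apply Proposition \ref{peel}. A deformation changes neither end
configuration. Peeling off a trivial bypass changes neither, by Lemma \ref{ball}. Peeling off a nontrivial bypass
changes the top configuration by a state transition. So the top configuration stays in $\mathcal R$, and when the
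layer has become invariant it equals the bottom one. This proves the claim.

\medskip
Now let $\xi_s$, $s\in[0,1]$, be a path of contact structures, with $N$ convex for $\xi_1$. We show that
$[\xi_1]\in\mathcal R$. Work in the space of contact structures which agree with $\xi_0$ on a fixed small collar of
$\bdry M$, on which the path is constant. By Theorem \ref{convex}(1), for each $s$ there are a parallel copy $N_s$ of
$N$, disjoint from $N$, and a path-connected open neighborhood $\mathcal U_s$ of $\xi_s$ throughout which $N_s$ is
convex. The level $N_s$ determines the same configuration $C_s$ for all $\xi\in\mathcal U_s$. If $N$ is also convex
for $\xi\in\mathcal U_s$, the claim, applied to the layer between $N$ and $N_s$, gives
$$[\xi]\in\mathcal R\iff C_s\in\mathcal R.$$
Cover the path by a finite chain of sets $\mathcal U_s$ in which consecutive sets intersect. Each intersection is
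open, so it contains a structure for which $N$ is convex. Going along the chain, we get $[\xi_1]\in\mathcal R$.

Suppose that $\xi_0$ had an overtwisted disk. A smooth isotopy of $M$ shrinks this disk and moves it off $N$, and a
further small isotopy makes $N$ convex. This gives a configuration in $\mathcal R$ which is not potentially allowable,
a contradiction. So $\xi_0$ is tight.

We have shown that $\pi_0(\mathcal C_0)\to\mathcal T(M,\Gamma_{\bdry M})$ is well defined and injective. It is
surjective because $N$ can be made convex for any contact structure.
\end{proof}

\subsubsection{Proof of Theorem \ref{handlebody}}

We compare the two sets of definitions for $N=D_1\cup\dots\cup D_g$. By Giroux's criterion and Theorem \ref{unique},
the potentially allowable configurations are the same in both. Fix one of them, and let $\delta$ be an admissible arc
on one of the copies of $D_i$ in $\bdry B$.

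If $B$ contains a bypass along $\delta$, then condition (3) holds by Giroux's criterion. Conversely, suppose that (3)
holds. By Lemma \ref{sphere}, the bypass layer along $\delta$, capped off on the inside by a tight ball, is a tight ball
with the same boundary as $B$. By Theorem \ref{unique} it is $B$, so the bypass exists.

Removing the bypass leaves a tight ball. The state transition attaches the same bypass to the outside of this ball, along
the other copy of $D_i$. By Lemma \ref{sphere} and Giroux's criterion, the result is tight exactly when its dividing set
is connected. So the two definitions give the same transitions between potentially allowable configurations, and they
agree on when a transition leads to a configuration which is not potentially allowable. Theorem \ref{handlebody} is
therefore a case of Theorem \ref{main}.\qed

\section{An example}

Since $M$ may be reducible, the gluing theorem for spheres, due to Colin \cite{Co} and Makar-Limanov (see \cite{H2}), is
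a special case of Theorem \ref{main}.

\begin{cor}
Let $N\subset(M,\xi)$ be a union of disjoint convex spheres. If $\xi|_{M'}$ is tight, then $\xi$ is tight, and every
contact structure isotopic to $\xi$ for which $N$ is convex has configuration $[\xi]$.
\end{cor}

\begin{proof}
A bypass in the tight manifold $M'$ keeps the dividing set of a sphere connected. Remove from this sphere a small disk
around a point of the dividing set outside $U$. In the remaining disk the old and new dividing sets are single arcs with
the same endpoints, so the bypass is trivial. Hence there are no state transitions.
\end{proof}

\medskip\noindent{\it Notes:}
Theorems \ref{handlebody} and \ref{main} are Honda's. Comparing nearby surfaces with a common disjoint one is Colin's idea
\cite{Co}, and deducing tightness by moving the surface off an overtwisted disk goes back to Colin, Makar-Limanov and
Honda; see the account in \cite{Kz}. Cutting along convex surfaces and finding bypasses on them is the method of Kanda
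\cite{Ka} and Honda \cite{H1}. The closest predecessor of Proposition \ref{peel} is the lemma of \cite{H2} which pushes a
convex disk across a tight ball by induction on the Thurston--Bennequin number of its boundary. Layers over a disk are
studied further in \cite{Ma,HT}. The proof of Lemma \ref{sphere} is a variant of the existence argument for trivial
bypasses in \cite{H2}.

Bifurcation theory also decomposes overtwisted layers, which we neither do nor need. It can moreover be used to prove
Theorem \ref{unique}, as in \cite{Gi2,S2}. Here we go in the opposite direction, from the ball to an arbitrary surface.

\end{document}
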